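# Large mass monopoles: sharp abelian approximation and classification of the limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fadel proved that SU(2) monopoles of fixed charge and diverging mass on an asymptotically conical 3-manifold subconverge to a Dirac monopole. We replace this by an estimate for each individual monopole, valid on the whole manifold outside balls of radius O(1/m). The error O(m⁻²) and the exponential rate of abelianization are optimal. The estimate holds for every compact simply connected group with maximal symmetry breaking, and on a larger class of manifolds. We also prove a converse: on every asymptotically conical 3-manifold with one end, every Dirac monopole with positive charges is a large mass limit.

## 1. Introduction

### 1.1 Previous results

Let X be an asymptotically conical (AC) 3-manifold with one end. Consider SU(2) monopoles on X of fixed charge and masses $m_i\to\infty$.

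Fadel and Oliveira [FO] showed that the energy concentrates at finitely many points. Fadel [F2, Theorem A] showed that, on compact sets K avoiding these points, a subsequence converges to a Dirac monopole, with transverse fields $O(e^{-c_Km_i})$ for some $c_K>0$. That theorem gives no rate for the abelian part. It does not cover the regions near the cores or near escaping charge, and it does not say which limits occur.

In the converse direction, Oliveira [O] constructed SU(2) monopoles with separated charge one cores when $b_2(X)=0$. Other gluing theorems are due to:

- Taubes [T] and Kottke–Singer [KS], on $\mathbb R^3$;
- Floer [Fl], for SU(2) on asymptotically Euclidean manifolds;
- Wang–Kimura [WK], for SU(2) on asymptotically cylindrical manifolds with $b_1=b_2=0$.

The AC case with $b_2\ne0$, and the determination of the limiting holonomy, are posed as problems in [F2, §6].

For a single Euclidean SU(2) monopole, exponential abelianization and the asymptotics of the Higgs field are classical [JT, Hu]. The recent papers [Ba, FO2, Li] treat large mass problems in higher dimensions.

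### 1.2 Definitions

**The manifold.** X is a complete, connected, oriented Riemannian 3-manifold, and $\Delta=d^*d$. We assume:

**(H)** X has positive injectivity radius, its curvature is bounded with all derivatives, and it has a minimal positive Green function satisfying $\Gamma(x,y)\le C/\operatorname{dist}(x,y)$.

We normalize by $\Delta\Gamma(\cdot,y)=4\pi\delta_y$ and write $\Gamma\nu=\int\Gamma(\cdot,y)\,d\nu(y)$. AC manifolds and hyperbolic space satisfy (H).

**The group.** G is a compact, connected, simply connected Lie group, with an invariant inner product on $\mathfrak g$ and a maximal torus T. Roots are real: $\operatorname{ad}_v$ has eigenvalues $i\alpha(v)$ for $v\in\mathfrak t$.

From now on α runs over the simple roots. Let $H_\alpha$ be half the coroot, and write $v=\sum v_\alpha H_\alpha$ for $v\in\mathfrak t$. Put $\Lambda=\bigoplus\mathbb ZH_\alpha$ and $\Lambda_+=\bigoplus\mathbb Z_{\ge0}H_\alpha$. Then $T=\mathfrak t/4\pi\Lambda$.

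Let $\lambda:\mathfrak g\to\mathfrak t$ send an element to its conjugate in the closed Weyl chamber. Fix μ in the open chamber and set
$$\kappa=\min_\alpha\alpha(\mu).$$
The setting of [F2] is $G=\mathrm{SU}(2)$ with $\mu=H_\alpha$ a unit vector. There $\kappa=1$ and $\lambda(\Phi)=|\Phi|H_\alpha$.

**Monopoles.** A *monopole of mass* $m>0$ is a smooth solution of $F_A=*\nabla_A\Phi$ with $F_A\in L^2$ such that
$$u:=m\mu-\lambda(\Phi)\to0\quad\text{at infinity}.$$
Lemma 4 shows that $\Delta u=4\pi\sigma$, where each $\sigma_\alpha$ is a finite positive measure. The *charge* is $k=\sigma(X)\in\mathfrak t$, and $\|F_A\|_2^2=4\pi m\langle\mu,k\rangle$. For SU(2) on an AC manifold with one end, these are the usual notions by [F1, Theorem 1.1].

Where Φ is regular, the frames in which $\Phi=\lambda(\Phi)$ form a T-bundle. On this set $A=A^T+A^\perp$, where $A^T$ is a T-connection and $A^\perp$ takes values in $\mathfrak t^\perp$.

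**Dirac monopoles.** A *divisor* is a finite sum $D=\sum q_jp_j$ of distinct points with weights $q_j\in\Lambda_+\setminus\{0\}$. Put
$$|D|=\{p_j\},\qquad \deg D=\sum q_j,\qquad u_D=\sum q_j\Gamma(\cdot,p_j).$$
A *Dirac monopole* with divisor D is a connection $A_D$ on a T-bundle over $X\setminus|D|$ with curvature $-*du_D$.

Monopoles with $m_i\to\infty$ *converge to* $A_D$ if the following holds on each compact subset of $X\setminus|D|$: the field $\Phi_i$ is eventually regular, and $(A_i^T,A_i^\perp,u_i)\to(A_D,0,u_D)$ smoothly after T-bundle isomorphisms.

### 1.3 Results

**Theorem 1.** Assume (H), and fix $n\in\mathbb N$ and $0<\theta<1$. There are constants $m_0,R,C_0,C_1,\dots$ with the following property. Let $(A,\Phi)$ be a monopole of mass $m\ge m_0$ whose charge satisfies $0<\sum k_\alpha\le n$. Then $k\in\Lambda_+$, and there is a divisor D of degree k such that, wherever $r:=\operatorname{dist}(\cdot,|D|)\ge R/m$, the field Φ is regular and, for all $j\ge0$,
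$$|\nabla^j(u-u_D)|\le \frac{C_j}{m^2\,r\,\min(r,1)^{2+j}},\tag{1}$$
$$m|\nabla_A^jA^\perp|+|\nabla_A^jF_A^\perp|\le C_j\,m^{2+j}e^{-\theta\kappa mr}.\tag{2}$$
On $\mathbb R^3$ this holds for every $m>0$, with r in place of $\min(r,1)$.

The factor $m^{-2}$ in (1) cannot be replaced by $o(m^{-2})$, and (2) is false for $\theta>1$.

**Corollary 2.** Assume (H). Every sequence of monopoles of charge $k\ne0$ with $m_i\to\infty$ has a subsequence converging to a Dirac monopole $A_D$, with $k-\deg D\in\Lambda_+$. Along it,
$$m_i^{-1}|F_{A_i}|^2\,\mathrm{vol}\rightharpoonup4\pi\sum\langle\mu,q_j\rangle\delta_{p_j}.$$

For SU(2) on an AC manifold, these two statements contain [F2, Theorem A]. Their proofs use neither that theorem nor the bubbling analysis of [FO].

Now let X be AC with one end, and write $b_2=b_2(X)$. A basis of $H^1_c(X;\mathbb Z)\cong\mathbb Z^{b_2}$ is represented by harmonic maps $\Theta_l:X\to\mathbb R/\mathbb Z$ that tend to 0 at infinity (see §4). Put $\eta_l=d\Theta_l$ and
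$$\Theta(D)=\Big(\sum_jq_j\Theta_l(p_j)\Big)_l\in(\mathfrak t/\Lambda)^{b_2}.$$
Call D *nondegenerate* if the map
$$\bigoplus_j T_{p_j}X\to\mathfrak t^{b_2},\qquad (t_j)\mapsto\Big(\sum_jq_j\eta_l(t_j)\Big)_l$$
is onto. This is automatic if $b_2=0$.

**Theorem 3.** Let X be AC with one end.

**(a)** A Dirac monopole with divisor D exists if and only if $\Theta(D)=0$. In that case the isomorphism classes of such monopoles form a torsor over $\operatorname{Hom}(H_1(X;\mathbb Z),T)$. The divisor in Theorem 1 satisfies $\operatorname{dist}(\Theta(D),0)\le Cm^{-2}$.

**(b)** Let $A_D$ be a Dirac monopole with $D\neq0$ nondegenerate. On each $T_{p_j}X$ choose any Euclidean monopole $\mathbf c_j$ of mass 1 and charge $q_j$. Then there are monopoles of charge $\deg D$ and of every large mass m which converge to $A_D$ as $m\to\infty$. Their rescalings by m, about points tending to $p_j$, converge to $\mathbf c_j$ modulo gauge.

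**(c)** There is an integer $N=N(X)\geq 0$, with $N=0$ if $b_2\le1$, with the following property. Let $A_D$ be any Dirac monopole, and let $k\in\Lambda_+$ satisfy $k_\alpha\ge\max\{1,(\deg D)_\alpha+N\}$ for all α. Then there are monopoles of charge k and of every large mass which converge to $A_D$.

Thus **the large mass limits are exactly the Dirac monopoles**. The only constraint on the concentration points is $\Theta(D)=0$, and there is no constraint on the holonomy. In particular, every AC 3-manifold with one end carries monopoles of all charges with $k_\alpha\ge\max(1,N)$, for all sufficiently large masses.

The first two sentences of (a) are not essentially new. They are the AC form of Hitchin's Abel theorem [Hi, Theorem 3.1]; see also [O, WK]. The new results are Theorem 1, Corollary 2 in this generality, the estimate in (a), and parts (b) and (c).

We do not treat singular μ. For $b_2\ge2$ we do not determine the least possible N.

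## 2. Preliminaries

Write $b=\nabla_A\Phi$. For a pair $\mathbf c=(A,\Phi)$ and a variation $\xi=(a,\varphi)$, set
$$L_{\mathbf c}\xi=d_Aa-*(\nabla_A\varphi+[a,\Phi]),\qquad \mathcal D\xi=(*L_{\mathbf c}\xi,\,-d_A^*a+[\Phi,\varphi]).$$
At a solution of the Bogomolny equation, $\nabla_A^*\nabla_A\Phi=0$ and $\mathcal D(b,0)=0$. The standard Weitzenböck formulas read
$$\mathcal D\mathcal D^*=\nabla_A^*\nabla_A-\operatorname{ad}_\Phi^2+\operatorname{Ric},\qquad \mathcal D^*\mathcal D=\mathcal D\mathcal D^*+\{b,\cdot\}.\tag{3}$$
Here Ric acts on the 1-form part, and $\{b,\xi\}$ is a universal linear combination of brackets of components of b and ξ.

**Local regularity.** Suppose a solution has $|\Phi|\le M$ on a ball $B_2$ of bounded geometry. Then
$$|\nabla_A^jb|\le C_j(M)\quad\text{on }B_1.\tag{4}$$
Indeed, testing $\Delta|\Phi|^2=-2|b|^2$ against a cutoff bounds $\|F_A\|_{L^2(B_{3/2})}$. So $\|F_A\|_{L^{3/2}}$ is small on balls of a definite radius. There Uhlenbeck's theorem [U] gives a Coulomb gauge with a $W^{1,2}$ bound. In this gauge the equation is first order elliptic with quadratic nonlinearity, and bootstrapping bounds all derivatives of $(A,\Phi)$.

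The same argument shows that a $W^{1,2}_{\rm loc}$ solution becomes smooth after a $W^{2,2}_{\rm loc}$ gauge transformation.

**Comparison of potentials.** For positive measures,
$$\Gamma\nu_1\le\Gamma\nu_2\text{ outside a compact set}\quad\Longrightarrow\quad\nu_1(X)\le\nu_2(X).\tag{5}$$
To see this, integrate against the equilibrium measure of a large smooth compact domain K. This measure lives on $\partial K$, and its potential is at most 1 and equals 1 on K. Hence $\nu_1(K)\le\nu_2(X)$.

**Lemma 4.** For a monopole of mass m, we have $u=\Gamma\sigma$ with each $\sigma_\alpha$ a finite positive measure, and $|\Phi|\le m|\mu|$. Moreover $\|b\|_2^2=4\pi m\langle\mu,\sigma(X)\rangle$.

*Proof.* The number $\lambda(\xi)_\alpha$ is twice the largest eigenvalue of $-i\xi$ in the fundamental representation belonging to α. It is therefore a convex, Lipschitz, invariant function of ξ.

For a smooth convex invariant function f, we have $\Delta f(\Phi)=-\sum_i\operatorname{Hess}f(b_i,b_i)\le0$. By mollification, $u_\alpha$ is superharmonic. It tends to 0 at infinity, so it is nonnegative, and the Riesz decomposition gives $u_\alpha=\Gamma\sigma_\alpha$. In the same way,
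$$\tfrac1{2\pi}\Gamma(|b|^2)=m^2|\mu|^2-|\Phi|^2=2m\langle\mu,u\rangle-|u|^2 .$$
Since $\langle\mu,H_\alpha\rangle>0$, we have $|u|\le C\langle\mu,u\rangle$. So the right side is $(2m+o(1))\langle\mu,u\rangle$ at infinity. Now apply (5) in both directions. ∎

**The regular set.** Where Φ is regular, $b=-du+w$ with $w=[A^\perp,\Phi]=*F_A^\perp$. The $\mathfrak t$-part of the Bogomolny equation is
$$F_{A^T}=-*du-Q,\qquad Q=\tfrac12[A^\perp\wedge A^\perp]^{\mathfrak t}.\tag{6}$$
Hence $4\pi\sigma=dQ$ there. Since $\mathfrak t$ is abelian,
$$|[\xi,\xi']|\le C(|\xi|\,|\xi'^\perp|+|\xi^\perp|\,|\xi'|).\tag{7}$$

## 3. Proofs of Theorem 1 and Corollary 2

The plan is to split each $\sigma_\alpha$ into probability measures of width $O(1/m)$ and to replace each by its barycentre. The following lemma handles all separation scales at once.

**Lemma 5.** Let s be a positive measure on a finite metric space Y, with $s(Y)=\ell\in\mathbb Z$. Suppose that
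$$\operatorname{dist}(s(Y'),\mathbb Z)\le Ce^{-c\operatorname{dist}(Y',Y\setminus Y')}\quad\text{for all }\emptyset\ne Y'\subsetneq Y,$$
where $C\ge1$. Then $s=s_1+\dots+s_\ell$ for probability measures $s_i$, and there are $y_i\in Y$ with
$$s_i(y)\le Ce^{-c\operatorname{dist}(y,y_i)/|Y|}\quad\text{for all }y\in Y.$$

*Proof.* Call two points t-equivalent if a chain in Y with steps of length at most t joins them. These partitions are nested as t varies. So we can order Y in such a way that every class, for every t, is an interval.

Lay the masses $s(y)$ end to end along $[0,\ell]$ in this order. Let $s_i(y)$ be the length of the part of the segment of y that lies in $[i-1,i]$. Let $y_i$ maximize $s_i$.

Suppose $y\ne y_i$ and $s_i(y)>0$. Put $t=\operatorname{dist}(y,y_i)/|Y|$. The two points are not t-equivalent. Hence some initial segment $Y'$, which is a union of t-classes, contains exactly one of them.

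The number $s(Y')$ cuts $[i-1,i]$ into two pieces, each of length at least $s_i(y)$. Therefore $s_i(y)\le\operatorname{dist}(s(Y'),\mathbb Z)\le Ce^{-ct}$. ∎

In Steps 1–4 we replace $(g,\Phi)$ by $(m^2g,\Phi/m)$, so that the mass is 1. This leaves σ unchanged. Hypothesis (H) holds uniformly, the injectivity radius is large, and $|\operatorname{Ric}|\le Cm^{-2}$. By Lemma 4 and (4), $\|b\|_2\le C$ and $|\nabla_A^jb|\le C_j$. Put $\hat\sigma=\sum\sigma_\alpha$. Constants are independent of m and of the monopole.

### Step 1. The cores

We claim that for each $\varepsilon>0$ there are $\delta,R_1>0$ with the following property. Let Y be a maximal 2-separated subset of $\{y:\hat\sigma(B_1(y))\ge\delta\}$, and put $r_Y=\operatorname{dist}(\cdot,Y)$. Then $|Y|\le n/\delta$, and
$$|u|+|b|+|\nabla_Ab|\le\varepsilon\quad\text{on }\{r_Y\ge R_1\}.\tag{8}$$

The bound on $|Y|$ holds because the balls $B_1(y)$ are disjoint. Since u is uniformly Lipschitz, testing $\Delta u=4\pi\sigma$ against a cutoff gives $\hat\sigma(B_s)\le Cs^2$ for $s\le1$. Hence $\int_{B_s(z)}\Gamma(z,\cdot)\,d\hat\sigma\le Cs$.

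Let $r_Y(x)\ge R_1$ and $z\in B_2(x)$. The ball $B_{R_1-4}(z)$ is covered by at most $N(R_1)$ unit balls centred in it, and each has $\hat\sigma$-mass less than δ. Thus
$$|u(z)|\le C\Big(s+\frac{N(R_1)\delta}{s}+\frac n{R_1-4}\Big).$$
Choosing s, $R_1$ and δ in turn makes this as small as we wish.

Testing $\Delta(|\mu|^2-|\Phi|^2)=2|b|^2$ against a cutoff gives $\int_{B_1(x)}|b|^2\le C\sup_{B_2(x)}|u|$. Interpolation with the bounds on $\nabla_A^jb$ proves (8).

### Step 2. Exponential decay

For small ε, the field Φ is regular on $\{r_Y\ge R_1\}$. Write $w=\Pi b$, where $\Pi=\Pi(\Phi)$ projects onto the orthogonal complement of the centralizer of Φ.

As functions on the regular elements of $\mathfrak g$, both Π and $d\lambda$ are smooth, and both are constant along the open chamber. The chain rule and $\nabla_A^*\nabla_A\Phi=0$ therefore give
$$|\nabla_A\Pi|\le C|w|,\qquad|\nabla_A^*\nabla_A\Pi|\le C|b||w|,\qquad|\Delta u|\le C|w|^2.\tag{9}$$
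Apply Π to $\mathcal D^*\mathcal D(b,0)=0$, and use (3) and (7)–(9). This gives
$$|\nabla_A^*\nabla_Aw-\operatorname{ad}_\Phi^2w|\le C(\varepsilon+m^{-2})|w|.$$
Also $|[\Phi,w]|\ge(\kappa-C\varepsilon)|w|$. In these two estimates C is independent of ε.

Fix $\theta\kappa<\kappa_2<\kappa_1<\kappa$. For ε small and $m_0$ large we obtain $\langle\nabla_A^*\nabla_Aw,w\rangle\le-\kappa_1^2|w|^2$.

We now use Agmon's method [A]. Let ψ be a bounded Lipschitz function supported in $\{r_Y\ge R_1\}$. Expanding $\int|\nabla_A(\psi w)|^2\ge0$ gives
$$\kappa_1^2\int\psi^2|w|^2\le\int|d\psi|^2|w|^2 .$$
This holds first for compactly supported ψ, and then in general because $w\in L^2$.

If Y were empty, the choice $\psi=1$ would give $w=0$, and then $\sigma=0$ by (9). So $Y\ne\emptyset$.

Take $\psi=\zeta(r_Y)e^{\kappa_2\min(r_Y,S)}$, where ζ rises from 0 to 1 on $[R_1,R_1+1]$. Letting $S\to\infty$ gives
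$$\int_{r_Y\ge R_1+1}e^{2\kappa_2r_Y}|w|^2\le C.\tag{10}$$
All derivatives of w are bounded, and $A^\perp=-\operatorname{ad}_\Phi^{-1}w$. Since $\theta\kappa<\kappa_2$, interpolation on unit balls yields
$$|\nabla_A^jw|+|\nabla_A^jA^\perp|\le C_je^{-\theta\kappa r_Y}\quad\text{on }\{r_Y\ge R_1+2\}.\tag{11}$$
By (9) and (10),
$$\hat\sigma\{r_Y\ge t\}\le Ce^{-ct}\quad\text{for all }t\ge0.\tag{12}$$

### Step 3. Almost integrality

Partition X into Borel sets $V_y$, $y\in Y$, by assigning each point to a nearest point of Y. Put $s_\alpha(y)=\sigma_\alpha(V_y)$. We claim that for $\emptyset\ne Y'\subset Y$ and every finite $L\le\operatorname{dist}(Y',Y\setminus Y')$,
$$\operatorname{dist}(s_\alpha(Y'),\mathbb Z)\le Ce^{-cL}.\tag{13}$$

We may assume that L is large. Choose a smooth f with $|f-\operatorname{dist}(\cdot,Y')|\le1$ and $|df|\le2$. On $\{L/4\le f\le L/3\}$ we have $r_Y\ge L/4-1$. By (10) and the coarea formula, some regular value $t\in[L/4,L/3]$ satisfies $\int_{f=t}|w|^2\le Ce^{-cL}$.

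For the compact domain $\Omega=\{f\le t\}$, equation (6) gives
$$4\pi\sigma(\Omega)=-\int_{\partial\Omega}*du=\int_{\partial\Omega}F_{A^T}+O(e^{-cL}).$$
The last integral lies in $4\pi\Lambda$. Finally, Ω lies in $\bigcup_{y\in Y'}V_y$, and the rest of this union lies in $\{r_Y\ge L/4-1\}$. So (12) proves (13).

Taking $Y'=Y$ and $L\to\infty$ shows that $k_\alpha\in\mathbb Z$.

### Step 4. Splitting the charge

Apply Lemma 5 to each $s_\alpha$, obtaining $s_{\alpha,i}$ and $y_{\alpha,i}$ for $1\le i\le k_\alpha$. Define probability measures
$$\nu_{\alpha,i}=\sum_{y:\,s_\alpha(y)>0}\frac{s_{\alpha,i}(y)}{s_\alpha(y)}\,\sigma_\alpha|_{V_y}.$$
Then $\sigma_\alpha=\sum_i\nu_{\alpha,i}$.

Suppose $z\in V_y$ is at distance at least t from $y_{\alpha,i}$. Then $r_Y(z)\ge t/2$ or $\operatorname{dist}(y,y_{\alpha,i})\ge t/2$. So Lemma 5 and (12) give
$$\nu_{\alpha,i}\{\operatorname{dist}(\cdot,y_{\alpha,i})\ge t\}\le Ce^{-ct}.\tag{14}$$

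For each $y\in Y$ we have $B_1(y)\subset V_y$, so $\sum_{\alpha,i}s_{\alpha,i}(y)\ge\delta$. By Lemma 5, y therefore lies within a bounded distance of some $y_{\alpha,i}$.

### Step 5. Barycentres

Return to the original metric. Fix $\iota>0$ such that normal coordinates are uniformly controlled on balls of radius $2\iota$.

For $\nu=\nu_{\alpha,i}$ and $y=y_{\alpha,i}$, use normal coordinates z centred at y. Let $p=p_{\alpha,i}$ be the point with coordinates $\int_{B_\iota(y)}z\,d\nu$. By (14),
$$\int\operatorname{dist}(\cdot,y)^2d\nu\le Cm^{-2},\qquad\operatorname{dist}(p,y)\le C/m.\tag{15}$$
Set $D=\sum H_\alpha p_{\alpha,i}$. By Step 4, $|r-r_Y|\le C/m$. So (11) gives (2) once R is large.

To prove (1), fix x with $r=r(x)\ge R/m$, and put $s=\min(r/4,\iota)$ and $h=\Gamma(x,\cdot)$. For large R, the function h is harmonic and at most $C/r$ on $B_{2s}(y)$. Hence $|\partial^jh|\le Cr^{-1}s^{-j}$ on $B_s(y)$ for $j\le2$.

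By (15) and Chebyshev's inequality,
$$\nu(X\setminus B_s(y))\le C(ms)^{-2},\qquad\Big|p-\int_{B_s(y)}z\,d\nu\Big|\le Cm^{-2}s^{-1}.$$
Taylor expansion at y now gives
$$\Big|\int_{B_s(y)}h\,d\nu-h(p)\Big|\le Cr^{-1}(ms)^{-2}.$$
The integral of h over the complement of $B_s(y)\cup B_{r/4}(x)$ has the same bound, since $h\le C/r$ there.

It remains to treat $B_{r/4}(x)$. On $B_{1/m}(x)$, the density of ν is at most $Cm^3e^{-cmr}$, by (9) and (11). On the rest of $B_{r/4}(x)$ we have $h\le Cm$, and the ν-mass is at most $Ce^{-cmr}$. So $B_{r/4}(x)$ contributes at most $Cme^{-cmr}\le Cm^{-2}r^{-3}$.

Summing over $(\alpha,i)$ proves (1) for $j=0$.

By (6) and (2), $|\nabla^j\Delta(u-u_D)|\le C_jm^{3+j}e^{-cmr}$. After enlarging R, interior estimates on $B_s(x)$ give (1) for all j.

On $\mathbb R^3$ we may take $\iota=\infty$, and scaling removes the restriction on m.

### Step 6. Optimality

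The SU(2) Prasad–Sommerfield monopole of mass m has $|w|=\sqrt2\,m|\Phi|/\sinh(m|x|)$. Embedding it along a simple root with $\alpha(\mu)=\kappa$, as in §6, shows that (2) fails for $\theta>1$.

For (1), take Ward's axially symmetric SU(2) monopole of charge 2 [W]. At mass 1, on its axis,
$$|\Phi|=\Big|\tanh x_3-\frac{2x_3}{x_3^2+\pi^2/4}\Big|.$$
By (11) and (12), u has a multipole expansion. By axial symmetry, this expansion is determined by the values on the axis. After rescaling to mass m, we find on the unit sphere
$$u=2-\frac{\pi^2}{4m^2}(3x_3^2-1)+O(m^{-3}).$$

Suppose that, along a sequence $m\to\infty$, points $p,p'$ give $u-u_D=o(m^{-2})$ on $\{r\ge1/2\}$. Since $u\to2/|x|$, both points tend to 0. Comparing spherical harmonics of degree one on the unit sphere gives $p+p'=o(m^{-2})$. Degree two then gives
$$3(p\cdot x)^2-|p|^2=-\frac{\pi^2}{4m^2}(3x_3^2-1)+o(m^{-2})\qquad(|x|=1).$$
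Take x orthogonal to both p and the axis. Then the left side is nonpositive and the right side is positive, a contradiction. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Let $D_i$ be the divisors given by Theorem 1. Pass to a subsequence along which each of their points converges or leaves every compact set. Let D collect the limits.

By (H), $u_{D_i}\to u_D$ smoothly on compact subsets of $X\setminus|D|$. By (1), (2) and (6), on these sets $u_i\to u_D$, $A_i^\perp\to0$ and $F_{A_i^T}\to-*du_D$ smoothly. A sequence of T-connections with smoothly convergent curvatures subconverges modulo bundle isomorphisms. This is the abelian case of Uhlenbeck compactness.

For the last assertion, (1) and Lemma 4 give $|u_i|\le C/\operatorname{dist}(\cdot,|D_i|)$ everywhere. So $u_i$ is bounded in $L^2_{\rm loc}(X)$ and tends to $u_D$ in $L^1_{\rm loc}(X)$. Now pass to the limit in
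$$m_i^{-1}|b_i|^2=\Delta\big(\langle\mu,u_i\rangle-|u_i|^2/2m_i\big).\qquad∎$$

## 4. The Abel–Jacobi map

From now on X is AC with one end and radius function $\rho\ge1$. On the end, g differs from a cone metric $d\rho^2+\rho^2g_\Sigma$ by $O(\rho^{-\tau})$ for some $\tau>0$, with the corresponding bounds on derivatives. We write $\Sigma_R=\{\rho=R\}$.

We use three standard facts (see [F1, §2]):

- $|\operatorname{Ric}|\le C\rho^{-2}$;
- $\|f\|_6\le C\|df\|_2$ for compactly supported f;
- $\Gamma(\cdot,y)$ is comparable to $1/\rho$ at infinity, uniformly for y in a compact set.

Represent a basis of $H_2(X;\mathbb Z)\cong H_c^1(X;\mathbb Z)$ by closed embedded oriented surfaces $S_l$. Let $\vartheta_l:X\to\mathbb R/\mathbb Z$ vanish outside a collar of $S_l$ and wind once across it. Orient it so that $\int d\vartheta_l\wedge\omega=\int_{S_l}\omega$ for closed 2-forms ω. Define
$$f_l=-\tfrac1{4\pi}\Gamma(d^*d\vartheta_l),\qquad\Theta_l=\vartheta_l+f_l.$$
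Then $\Theta_l$ is harmonic, $f_l=O(\rho^{-1})$ and $df_l=O(\rho^{-2})$.

Changing the surface within its homology class, or changing the collar, adds a compactly supported real function to $\vartheta_l$. This does not change $\Theta_l$.

**Proof of Theorem 3(a).** Choose the collars disjoint from $|D|$. Then
$$-\frac1{4\pi}\int_{S_l}*du_D=-\frac1{4\pi}\int_Xu_D\,d^*d\vartheta_l=\sum_jq_jf_l(p_j)\equiv\Theta(D)_l\pmod\Lambda.\tag{16}$$
The flux of $-*du_D$ through a small sphere about $p_j$ is $4\pi q_j$. These spheres and the $S_l$ generate $H_2(X\setminus|D|;\mathbb Z)$. A closed $\mathfrak t$-valued 2-form is a curvature exactly when its periods lie in $4\pi\Lambda$. This proves the existence criterion.

Two Dirac monopoles with divisor D differ by a flat T-connection, and $\pi_1(X\setminus|D|)=\pi_1(X)$. This proves the torsor statement.

For the estimate, fix $n+1$ disjoint parallel closed collars of $S_l$. The divisor of Theorem 1 has at most n points, so one collar is at a definite distance from it. On that collar $F_{A^T}=-*du_D+O(m^{-2})$. The periods of $F_{A^T}$ lie in $4\pi\Lambda$, so (16) gives the result. ∎

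**Lemma 6.** Suppose $b_2\ge1$. There is N such that, for all $n\ge N$ and all R, there are points $y_1,\dots,y_n\in\{\rho>R\}$, not necessarily distinct, with the following properties: $\sum_i\Theta_l(y_i)=0$ for all l, and the images of $(\eta_l)_l:T_{y_i}X\to\mathbb R^{b_2}$ together span $\mathbb R^{b_2}$.

*Proof.* Far out, $\Theta_l=f_l$. Let $f=\sum c_lf_l$ with $(c_l)\ne0$. Then f is harmonic near infinity. Its flux through large $\Sigma_R$ is zero, because $\int d^*d\vartheta_l=0$.

The function f cannot vanish identically on a large $\Sigma_R$. If it did, it would vanish outside by the maximum principle. Unique continuation would then give $\sum c_l\eta_l=0$. So $\sum c_l\,d\vartheta_l=-df$ would be zero in $H^1_c(X;\mathbb R)$, which is false.

*A doubling estimate.* We use Almgren's frequency function. Put
$$I(R)=\int_{\Sigma_R}f^2|\nabla\rho|,\qquad E(R)=\int_{\rho>R}|df|^2=-\int_{\Sigma_R}f\,\partial_nf,\qquad J(R)=\int_{\Sigma_R}\frac{(\partial_nf)^2}{|\nabla\rho|}.$$
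The field $Z=\rho\nabla\rho/|\nabla\rho|^2$ satisfies $\nabla Z=\mathrm{id}+O(\rho^{-\tau})$. Apply the divergence theorem to $f^2\nabla\rho$ and to $|df|^2Z-2(Zf)\nabla f$. This gives
$$I'=-2E+(2+O(R^{-\tau}))\,I/R,\qquad E'=-2J+(1+O(R^{-\tau}))\,E/R.$$
Since $E^2\le IJ$, we obtain $(\log(RE/I))'\le CR^{-1-\tau}$. So $RE/I$ is bounded. The bound is uniform in f, because f ranges over a finite-dimensional space.

Thus $\hat I=I/R^2$ satisfies $-C/R\le(\log\hat I)'\le CR^{-1-\tau}$. It follows that
$$\hat I(s)\le C\hat I(2R)\quad\text{for all }s\ge R.\tag{17}$$

*Passing to the cone.* Choose $M_R\in GL(b_2,\mathbb R)$ so that the components of $M_R(f_l)_l$ are orthonormal for the quadratic form $\hat I(2R)$. On the cone $\mathcal C=(1,\infty)\times\Sigma$, put
$$h_R(\rho,\omega)=M_R\big(f_l(R\rho,\omega)\big)_l.$$
By (17) and elliptic estimates, $h_R$ converges in $C^\infty_{\rm loc}$ along some sequence $R\to\infty$. The limit $h:\mathcal C\to\mathbb R^{b_2}$ is harmonic, and its components are linearly independent on $\{\rho=2\}$.

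Comparison with the Green function gives $|h|\le C/\rho$ for $\rho\ge2$. Since h has zero flux, its mean over $\{\rho\}\times\Sigma$ is constant in ρ, and hence is zero.

So every nonzero linear combination of the components of h takes both signs. Consequently 0 is interior to the convex hull of finitely many values $v_i$ of h, and the images of $dh$ span $\mathbb R^{b_2}$.

*Choosing the points.* We use a rounding argument in the spirit of [SZ]. Consider the $b_2$-tuples of points of $\mathcal C$ at which the images of $dh$ span. The sum of the values of h is a submersion on this nonempty open set. So its image contains a ball $B(z,s)$.

Fix an integer ℓ with $\ell s>\sum|v_i|$. For all large n we can write
$$-\ell z=\sum t_iv_i,\qquad t_i\ge0,\qquad\sum t_i=n-\ell b_2.$$
Round the $t_i$ to integers $n_i\ge0$ with the same sum and with $|n_i-t_i|\le1$. Then $-\ell^{-1}\sum n_iv_i\in B(z,s)$.

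Take ℓ copies of a spanning tuple with this sum, and $n_i$ copies of a preimage of each $v_i$. These are n points at which $\sum h=0$ and the images of $dh$ span. By the implicit function theorem, $h_R$ has such a configuration nearby for all large R in the sequence. Rescaling by R and applying $M_R^{-1}$ proves the lemma. ∎

## 5. Proof of Theorem 3(b)

We patch right inverses with logarithmic cutoffs, as in [DK, §7.2]. The abelian part of the linearization has a cokernel when $b_2>0$. We remove it by moving the points $p_j$, which we treat as a variation of the metric.

For a pair $\mathbf c=(A,\Phi)$, let $\mathcal H_{\mathbf c}$ be the completion of the compactly supported variations in Taubes' norm
$$\|\xi\|_{\mathbf c}^2=\|\nabla_A\xi\|_2^2+\|[\Phi,\xi]\|_2^2 .$$
The Kato and Sobolev inequalities give $\|\xi\|_6\le C\|\xi\|_{\mathbf c}$, with C independent of $\mathbf c$. Let $\mathcal H_0$ be the corresponding space of $\mathfrak t$-valued pairs, with norm $\|\nabla\xi\|_2$. In this section $r=\operatorname{dist}(\cdot,|D|)$.

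### 5.1 Two model operators

**Lemma 7.** For a monopole $\mathbf c$ of nonzero charge on $\mathbb R^3$, the operator $L_{\mathbf c}:\mathcal H_{\mathbf c}\to L^2$ has a bounded right inverse. Its norm is unchanged when $\mathbf c$ is rescaled.

*Proof.* By Theorem 1, $b=O(|x|^{-2})$. By invariance of the inner product and (7),
$$|\langle\{b,\xi\},\xi\rangle|\le C|b|\,|\xi|\,|[\Phi,\xi]|$$
outside a fixed ball. The integral of this over $\{|x|>S\}$ is at most $C\|b\|_{L^3(|x|>S)}\|\xi\|_{\mathbf c}^2$. For large S, formula (3) therefore gives
$$\|\xi\|_{\mathbf c}\le C(\|\mathcal D\xi\|_2+\|\xi\|_{L^2(B_S)}).$$
By Rellich's lemma, $\mathcal D$ has closed range.

Let $v\in L^2$ with $\mathcal D^*v=0$. By (3), $\|\nabla_A(\chi v)\|_2\le C\|d\chi\|_\infty\|v\|_2$ for every cutoff χ. So $|v|$ is constant, and $v=0$.

Hence $\mathcal D$ is onto, and so is $L_{\mathbf c}$. Under rescaling by m, both norms are multiplied by $m^{1/2}$. ∎

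For small $t=(t_j)\in\mathcal T:=\bigoplus T_{p_j}X$, choose a smooth family of diffeomorphisms $\psi_t$ supported in fixed disjoint balls about the $p_j$. We require that $\psi_0=\mathrm{id}$, that $\psi_t(p_j)=\exp t_j$, and that $d\psi_t$ is an isometry at each $p_j$.

Let $*_t$ be the Hodge star of $\psi_t^*g$, and let $\dot*_t$ be its derivative at 0 in the direction t. All the metrics agree at the $p_j$, so
$$|\partial_t*_t|+|\partial_t^2*_t|\le Cr.\tag{18}$$
In particular $\dot*_t\,du_D\in L^2$.

**Lemma 8.** If D is nondegenerate, then the operator
$$\mathcal H_0\oplus\mathcal T\to L^2\Omega^2(X;\mathfrak t),\qquad(a,\varphi,t)\mapsto da-*d\varphi+\dot*_t\,du_D$$
has a bounded right inverse.

*Proof.* It suffices to prove surjectivity.

*The effect of t.* Let $V=\frac d{ds}\psi_{st}|_{s=0}$. Off $|D|$,
$$\dot*_t\,du_D=\mathcal L_V(*du_D)-*\mathcal L_Vdu_D=d(i_V{*du_D})-*d(Vu_D).$$
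Since $\eta_l$ is closed and coclosed, Stokes' theorem gives
$$\int_X\eta_l\wedge\dot*_t\,du_D=\lim_{s\to0}\sum_j\int_{\partial B_s(p_j)}\big(\eta_l\wedge i_V{*du_D}+(Vu_D)*\eta_l\big).$$
Near $p_j$ we have $u_D\sim q_j/r$. The two terms therefore contribute $-\frac{8\pi}3q_j\eta_l(t_j)$ and $-\frac{4\pi}3q_j\eta_l(t_j)$. The total is $-4\pi\sum_j q_j\eta_l(t_j)$.

By nondegeneracy, it remains to solve $da-*d\varphi=e$ when $e\in L^2$ and $\int\eta_l\wedge e=0$ for all l.

*Finding φ.* By Lax–Milgram, there is φ with $(0,\varphi)\in\mathcal H_0$ such that $\omega=e+*d\varphi$ is closed. We have $\int\eta_l\wedge*d\varphi=0$. Also $\int df_l\wedge\omega=0$, because $df_l$ is an $L^2$ limit of differentials of compactly supported functions. So $\int d\vartheta_l\wedge\omega=0$ for all l, and ω is exact.

*Finding a.* Take a $W^{1,2}$ primitive $a_0$ of ω on a large compact domain, and subtract $d(\chi a_0)$ for a cutoff χ. We may then assume that ω is supported far out on the end.

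Write $\omega=d\rho\wedge\omega_1+\omega_2$, and set $a_1=\int_0^\rho\omega_1$. Then $da_1=\omega$. The one-dimensional Hardy inequality gives $\|a_1/\rho\|_2\le C\|\omega\|_2$.

Let a minimize $\|a/\rho\|_2$ among all primitives of ω. Then $d^*(\rho^{-2}a)=0$, so $|d^*a|\le C|a|/\rho$.

Apply the Bochner formula to $\chi a$, for exhausting cutoffs with $|d\chi|\le C/\rho$. Since $|\operatorname{Ric}|\le C\rho^{-2}$,
$$\|\nabla(\chi a)\|_2\le C(\|\omega\|_2+\|a/\rho\|_2).$$
Hence $(a,\varphi)\in\mathcal H_0$. ∎

### 5.2 The approximate solution

Use normal coordinates on fixed disjoint balls $B_j$ about the $p_j$. We compare three solutions:

- $\mathbf c_D=(A_D,m\mu-u_D)$, on $X\setminus|D|$;
- $\mathbf c_j^0$, the Euclidean Dirac solution with Higgs field $m\mu-q_j/r$;
- $\mathbf c_j^m$, the rescaling of $\mathbf c_j$ to mass m.

The local expansion of Γ gives $|\nabla^i(u_D-q_j/r)|\le C_ir^{-i}$. So the curvatures of $\mathbf c_D$ and $\mathbf c_j^0$ differ by $O(r^{-1})$, with the corresponding derivative bounds.

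Radial integration from $p_j$ gives a bounded primitive of this difference. The punctured ball is simply connected. Hence, after a T-bundle isomorphism,
$$\mathbf c_D=\mathbf c_j^0+\gamma_j,\qquad\gamma_j\text{ is }\mathfrak t\text{-valued},\qquad|\gamma_j|+r|\nabla\gamma_j|\le C.$$

By Theorem 1 on $\mathbb R^3$, the monopole $\mathbf c_j$ satisfies $u=q_j/r+O(r^{-2})$ and $F_{A^T}=-*d(q_j/r)+O(r^{-3})$ at infinity, with derivatives. Its component $A^\perp$ is exponentially small. Integrate radially from infinity and rescale. For a fixed large R, we obtain on $\{r\ge R/m\}$
$$\mathbf c_j^m=\mathbf c_j^0+\gamma_j',\qquad|\gamma_j'|+r|\nabla\gamma_j'|+mr|\gamma_j'^\perp|\le\frac C{mr^2}.$$

Glue the bundles by these identifications. Put $\epsilon=m^{-1/2}$. Let χ equal 1 for $r\le\epsilon$ and 0 for $r\ge2\epsilon$, with $|d\chi|\le C/\epsilon$. Define $\mathbf c=(A,\Phi)$ by
$$\mathbf c=\begin{cases}\mathbf c_j^m,&r\le\epsilon,\\ \mathbf c_j^0+\chi\gamma_j'+(1-\chi)\gamma_j,&\epsilon\le r\le2\epsilon,\\ \mathbf c_D,&r\ge2\epsilon.\end{cases}$$

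On each $B_j$ we have $|F_A|+|b|\le Cr^{-2}$. The error $F_A-*b$ is $O(1)$ for $r\le\epsilon$, because g is Euclidean up to $O(r^2)$. It is $O(1/\epsilon)$ on the annuli and zero outside. Therefore
$$\|F_A-*b\|_2\le Cm^{-1/4}.\tag{19}$$

Next, $|\mathbf c-\mathbf c_j^m|\le C$ on $B_j$, and $|\mathbf c-\mathbf c_D|\le C/(mr^2)$ for $R/m\le r\le2\epsilon$. Hence
$$\|\mathbf c-\mathbf c_j^m\|_{L^3(B_j\cap\{r\le m^{-1/4}\})}+\|\mathbf c-\mathbf c_D\|_{L^3(r\ge m^{-3/4})}\le Cm^{-1/4}.\tag{20}$$

Finally, we claim that
$$\|[\xi,\xi']\|_2\le Cm^{-1/2}\|\xi\|_{\mathbf c}\|\xi'\|_{\mathbf c}.\tag{21}$$
On $\{r\le R/m\}$ this follows from Hölder's inequality and the $L^6$ bounds. Outside, all positive roots are at least $\kappa m/2$ on Φ, provided R is large. So there $\|\xi^\perp\|_2\le Cm^{-1}\|\xi\|_{\mathbf c}$, and interpolation gives $\|\xi^\perp\|_3\le Cm^{-1/2}\|\xi\|_{\mathbf c}$. Now (7) proves (21).

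### 5.3 A uniform right inverse

Define a map from a neighbourhood of 0 in $\mathcal H_{\mathbf c}\oplus\mathcal T$ to $L^2$ by
$$\mathcal F(a,\varphi,t)=F_{A+a}-*_t\nabla_{A+a}(\Phi+\varphi).$$
Its derivative at 0 is $\mathbb L(\xi,t)=L_{\mathbf c}\xi-\dot*_t\,b$.

**Lemma 9.** For large m, the operator $\mathbb L$ has a right inverse bounded independently of m.

*Proof.* Using fixed smooth functions of $\log r/\log m$, choose cutoffs as follows:

- $\beta_j$ equals 1 on $B_\epsilon(p_j)$ and is supported in $B_{m^{-1/4}}(p_j)$;
- $\beta_0$ equals 1 on $\{r\ge\epsilon\}$ and is supported in $\{r\ge m^{-3/4}\}$.

All of them satisfy $\|d\beta\|_3\le C(\log m)^{-2/3}$. Also $|d\beta_0|\le Cm^{3/4}$ and $|\nabla^2\beta_0|\le Cm^{3/2}$.

We use two consequences of Hölder's inequality. Commuting a cutoff β past L or $\nabla_A$ costs at most $C\|d\beta\|_3\|\xi\|_6$. Changing the background pair by γ changes both $L\xi$ and the norm of ξ by at most $C\|\gamma\|_3\|\xi\|_6$.

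Let $\|e\|_2=1$. Write $e=e_0+\sum e_j$, where $e_j$ is the restriction of e to $B_\epsilon(p_j)$. Split $e_0=e_0^{\mathfrak t}+e_0^\perp$. Below, $o(1)$ refers to the $L^2$ norm and is uniform in e.

*The cores.* Lemma 7 gives $\xi_j$, of bounded norm, solving the Euclidean equation $L_{\mathbf c_j^m}\xi_j=e_j$. On the support of $\beta_j$, the metric tends to the Euclidean one in $C^1$. By (20) and the remarks above, $\|\beta_j\xi_j\|_{\mathbf c}\le C$ and
$$L_{\mathbf c}(\beta_j\xi_j)=e_j+o(1).$$

*The abelian part.* Let $(\xi_0,t)$ be the solution given by Lemma 8 for the right side $e_0^{\mathfrak t}$. In the same way, $\|\beta_0\xi_0\|_{\mathbf c}+|t|\le C$ and
$$\mathbb L(\beta_0\xi_0,t)=e_0^{\mathfrak t}-\dot*_t(b+\beta_0\,du_D)+o(1).$$
The middle term is supported in $\{r\le2\epsilon\}$ and is $O(1/r)$ by (18). So it is $o(1)$.

*The transverse part.* Use the operators of $\mathbf c_D$ on $\{r>R/m\}$. On $\mathfrak t^\perp$-valued fields, $-\operatorname{ad}_\Phi^2\ge cm^2$. So Lax–Milgram, with Dirichlet boundary conditions, gives v with
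$$(\nabla^*\nabla-\operatorname{ad}_\Phi^2)v=(*e_0^\perp,0),\qquad m^2\|v\|_2+m\|\nabla v\|_2\le C.$$
Put $\xi'=\mathcal D^*(\beta_0v)$. Then $\|\xi'\|_2\le C/m$. The first formula in (3) gives
$$\|\mathcal D\xi'-(*e_0^\perp,0)\|_2\le Cm^{-1/4}.$$
On the support of $\xi'$ we have $|du_D|+|\operatorname{Ric}|\le Cm^2$. The second formula in (3), applied with cutoffs at infinity, therefore gives $\|\xi'\|_{\mathbf c_D}\le C$. By (20), $\|\xi'\|_{\mathbf c}\le C$ and $L_{\mathbf c}\xi'=e_0^\perp+o(1)$.

*Conclusion.* The linear map $Pe=(\sum\beta_j\xi_j+\beta_0\xi_0+\xi',\,t)$ is uniformly bounded, and $\|\mathbb LP-1\|\to0$. So $P(\mathbb LP)^{-1}$ is the required right inverse. ∎

### 5.4 The exact solution

By (18), (21) and the bound $\|rb\|_{L^2(B_j)}\le C$, the second derivative of $\mathcal F$ is bounded on a fixed ball, uniformly in m. By (19), Lemma 9 and the contraction principle, $\mathcal F$ has a zero $(\xi,t)$ with
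$$\|\xi\|_{\mathbf c}+|t|\le Cm^{-1/4}.$$
Push $\mathbf c+\xi$ forward by $\psi_t$. By §2, the result is gauge equivalent to a smooth solution $(A',\Phi')$ on $(X,g)$, and $F_{A'}\in L^2$.

*Mass.* Since λ is Lipschitz, $u'=m\mu-\lambda(\Phi')$ lies in $L^6$. The subharmonic function $|\Phi'|^2$ thus has bounded integrals on unit balls, so it is bounded. By (4), $u'$ is Lipschitz. Hence $u'\to0$ at infinity, and $(A',\Phi')$ is a monopole of mass m.

*Charge.* Let $k'$ be its charge. The function $m\mu-\lambda(\Phi)$ is $O(1/r)$ and equals $u_D$ for $r\ge2\epsilon$. Since $\|\xi\|_6+|t|\to0$, it follows that $u'\to u_D$ in $L^1_{\rm loc}(X)$. By positivity of the measures $\Delta u'_\alpha$,
$$\liminf_{m\to\infty} k'_\alpha\ge(\deg D)_\alpha\quad\text{for each }\alpha.$$
On the other hand, Lemma 4 applied to the $\mathbf c_j$ gives
$$\|F_{A'}\|_2^2=\|F_A\|_2^2+o(m)=4\pi m\langle\mu,\deg D\rangle+o(m).$$
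So $\langle\mu,k'\rangle\to\langle\mu,\deg D\rangle$. Together these force $k'\to\deg D$. By the integrality in Theorem 1, $k'=\deg D$ for large m.

*The limit.* By Corollary 2, every sequence $m\to\infty$ has a subsequence along which these monopoles converge to some Dirac monopole $\tilde A$. Its divisor is D, since $u'\to u_D$. Pulling back by $\psi_t\to\mathrm{id}$ preserves this convergence.

In the gauge of the construction, $(A+a,(\Phi+\varphi)/m)\to(A_D,\mu)$ in $L^2_{\rm loc}(X\setminus|D|)$. The gauge transformations between the two descriptions are therefore bounded in $W^{1,2}_{\rm loc}$. A subsequence converges weakly and almost everywhere.

The limit carries $(\tilde A,\mu)$ to $(A_D,\mu)$. It intertwines smooth connections, so it is smooth. It fixes μ, whose centralizer is T, so it is an isomorphism of T-bundles. Hence the whole family converges to $A_D$.

*The bubbles.* After rescaling by m about $p_j$, the correction ξ tends to 0 in $L^6$. By (4), the rescaled solutions subconverge smoothly modulo gauge. The same comparison of gauges identifies every limit with $\mathbf c_j$. ∎

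## 6. Proof of Theorem 3(c)

**Euclidean models.** Monopoles of mass 1 and of every charge $q\in\Lambda_+\setminus\{0\}$ exist on $\mathbb R^3$. This goes back to [T], and it also follows from (b), as we now explain.

Embed the Prasad–Sommerfield monopole of mass $\alpha(\mu)$ along the root α, and add the constant $\mu-\alpha(\mu)H_\alpha$ to its Higgs field. The result has mass 1 and charge $H_\alpha$. Apply (b) on $\mathbb R^3$ to copies of these, and rescale.

Consequently, (b) applies to every Dirac monopole with a nonzero nondegenerate divisor.

**Approximating the divisor.** We construct nondegenerate divisors $D_i$ of degree k with $\Theta(D_i)=0$. Their points, counted with multiplicity, will converge to those of D, except for a part of degree $k-\deg D$ which tends to infinity. Note that $\Theta(D)=0$ by (a).

*Case $b_2=0$.* Add to D any points of the required weights that tend to infinity.

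*Case $b_2\ge2$.* Take N from Lemma 6. For each α, add to D a configuration of $k_\alpha-(\deg D)_\alpha$ points from that lemma, each of weight $H_\alpha$. Choose these configurations in $\{\rho>i\}$, disjoint from each other and from $|D|$. Moving the configuration belonging to α fills out $(\mathbb RH_\alpha)^{b_2}$. So $D_i$ is nondegenerate.

*Case $b_2=1$.* The function $f_1$ has zeros arbitrarily far out. Otherwise, the maximum principle would give $\pm f_1\ge c\,\Gamma(\cdot,o)$ near infinity, for a fixed point o and some $c>0$. This contradicts (5), because $f_1$ is the potential of a signed measure of total mass zero.

Add far-out zeros of $f_1$ to D until the degree is k. For each α, this gives a zero of the harmonic map
$$\Xi:X^{k_\alpha}\to\mathbb R/\mathbb Z,\qquad\Xi(x_1,\dots,x_{k_\alpha})=\sum_s\Theta_1(x_s).$$

By unique continuation, there are points arbitrarily near this zero where $\Xi\neq0$. Take the largest ball about such a point that contains no zero. By Hopf's boundary lemma, its boundary contains a zero at which $d\Xi\ne0$.

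Near that zero, $\Xi^{-1}(0)$ is a hypersurface. So we can move within it to avoid the finitely many points already chosen for other roots, since meeting them is a condition of codimension 3. Doing this for each α in turn gives $D_i$.

**Approximating the connection.** By (a), there are Dirac monopoles $A_{D_i}$. Their curvatures converge smoothly to $-*du_D$ on compact subsets of $X\setminus|D|$. So a subsequence converges to a Dirac monopole $\tilde A$ with divisor D.

Now $A_D$ and $\tilde A$ differ by a flat T-connection, which extends over X. Twist each $A_{D_i}$ by it. Then $A_{D_i}\to A_D$.

By (b), for each i there are monopoles of charge k and of every large mass m converging to $A_{D_i}$. Let $i=i(m)$ tend to infinity sufficiently slowly. The resulting monopoles converge to $A_D$. ∎

## References

[A] S. Agmon, *Lectures on exponential decay of solutions of second-order elliptic equations*, Princeton University Press, 1982.

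[Ba] M. Badran, *Nonabelian Higgs fields from minimal submanifolds*, arXiv:2610.35837.

[DK] S. Donaldson and P. Kronheimer, *The geometry of four-manifolds*, Oxford University Press, 1990.

[F1] D. Fadel, *Asymptotics of finite energy monopoles on AC 3-manifolds*, J. Geom. Anal. 33 (2023).

[F2] D. Fadel, *The large mass limit of monopoles: abelian limits and Dirac singularities*, arXiv:2607.29667.

[FO] D. Fadel and G. Oliveira, *The limit of large mass monopoles*, arXiv:1803.04117v5.

[FO2] D. Fadel and G. Oliveira, *Large mass limits of G₂ and Calabi–Yau monopoles: calibrated concentration, Higgs zeros, and abelianization*, arXiv:2608.05128.

[Fl] A. Floer, *Monopoles on asymptotically flat manifolds*, in The Floer memorial volume, Progr. Math. 133 (1995), 3–41.

[Hi] N. Hitchin, *Lectures on special Lagrangian submanifolds*, arXiv:math/9907034.

[Hu] J. Hurtubise, *The asymptotic Higgs field of a monopole*, Comm. Math. Phys. 97 (1985).

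[JT] A. Jaffe and C. Taubes, *Vortices and monopoles*, Birkhäuser, 1980.

[KS] C. Kottke and M. Singer, *Partial compactification of monopoles and metric asymptotics*, arXiv:1512.02979.

[Li] Y. Li, *Large mass G₂ and Calabi–Yau monopoles near a smooth calibrated submanifold*, arXiv:2612.13910.

[O] G. Oliveira, *Monopoles on AC 3-manifolds*, arXiv:1412.2252.

[SZ] P. Seymour and T. Zaslavsky, *Averaging sets: a generalization of mean values and spherical designs*, Adv. Math. 52 (1984).

[T] C. Taubes, *The existence of multi-monopole solutions to the non-abelian, Yang–Mills–Higgs equations for arbitrary simple gauge groups*, Comm. Math. Phys. 80 (1981).

[U] K. Uhlenbeck, *Connections with Lᵖ bounds on curvature*, Comm. Math. Phys. 83 (1982).

[W] R. Ward, *A Yang–Mills–Higgs monopole of charge 2*, Comm. Math. Phys. 79 (1981).

[WK] W. Wang and R. Kimura, *Bogomolny monopoles on asymptotically cylindrical 3-manifolds*, arXiv:2608.17881.
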